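# Long resonators without positivity and large values of L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the lower bounds of Aistleitner and Pańkowski for large values of L-functions from the Selberg class, for every $1/2\le\sigma<1$ and under the same hypotheses. On the critical line the constant in the exponent is multiplied by $2/\sqrt{\log 2}=2.402\ldots$. This also improves Soundararajan's bound for $\zeta(\frac12+it)$ on $[T,2T]$. The main tool is a resonator supported on rational numbers whose height is an arbitrarily large power of $T$. It requires no positivity of the coefficients.

## 1. Introduction

Let $L(s)=\sum a(n)n^{-s}$ belong to the Selberg class. We use only the following standard properties.

* **(L1)** The function $a$ is multiplicative, and $a(n)\ll_\varepsilon n^\varepsilon$.
* **(L2)** For $\Re s>1$ we have $\log L(s)=\sum b(n)n^{-s}$. Here $b$ is supported on prime powers, $b(p)=a(p)$, and $b(n)\ll n^{\vartheta}$ for some $\vartheta<1/2$.
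* **(L3)** For $\Im s\ge1$, $L$ is holomorphic and of polynomial growth in vertical strips.

Fix $\sigma\in[1/2,1)$. We assume one of the following two hypotheses, with $\kappa>0$, and define $\kappa_\sigma$ accordingly.

* **(H1)** $\sum_{p\le x}|a(p)|\sim\kappa x/\log x$. Put $\kappa_\sigma=\kappa$.
* **(H2)** $|a(p)|\le m$ and $\sum_{p\le x}|a(p)|^2\sim\kappa x/\log x$. Put $\kappa_\sigma=\kappa^\sigma m^{1-2\sigma}$.

The bound $|a(p)|\le m$ holds when $L$ has a polynomial Euler product of degree $m$. Write
$$
V_\sigma(T)=\frac{(\log T)^{1-\sigma}}{(\log\log T)^{\theta(\sigma)}},\qquad \theta(\tfrac12)=\tfrac12,\qquad \theta(\sigma)=1\quad(\sigma>\tfrac12).
$$

### Previous results

For polynomial Euler products satisfying (H2), Aistleitner and Pańkowski [2, Theorem 1.2] proved
$$
\max_{T\le t\le2T}\log|L(\sigma+it)|\ge(\kappa_\sigma C_0(\sigma)+o(1))V_\sigma(T),\tag{1}
$$
where
$$
C_0(\tfrac12)=1,\qquad C_0(\sigma)=\frac{(3-2\sigma)^{3/2-\sigma}}{2\sqrt{2\sigma-1}}\quad(\sigma>\tfrac12).
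$$
For $\zeta(\frac12+it)$ this is due to Soundararajan [13]. He also showed that the constant $1$ is optimal for resonators supported on the integers up to $T$ [13, Theorem 2.1].

Let $N_0(\sigma,T)$ count the zeros of $L$ with real part $>\sigma$ and imaginary part in $(0,T]$. Under (H1) and $N_0(\sigma,T)\ll T^{1-\eta}$, Theorem 1.3 of [2] gives, for each real $\varphi$ and large $T$,
$$
\sup_{T\le t\le 2T}\Re\big(e^{-i\varphi}\log L(\sigma+it)\big)\ge\frac{(1-e^{-1})\kappa}{4}\Big(\frac{\eta}{4\sqrt e}\Big)^{1-\sigma}\frac{(\log T)^{1-\sigma}}{\log\log T}.\tag{2}
$$

Bounds of larger order are known for $\zeta$ and for Dedekind zeta functions on long intervals such as $[T^{\beta},T]$ or $[0,T]$; see [1, 3, 4, 5, 6, 11]. Those proofs use positivity of the coefficients, and they do not locate large values in every interval $[T,2T]$. For the positivity obstruction in the case of a fixed Dirichlet L-function, see [7].

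Later work on general L-functions treats joint extreme values [8, 10, 12] and signs of Hardy's function [9]. To my knowledge, (1) is still the best bound in this generality, and it is also the best bound for $\zeta(\frac12+it)$ on all dyadic intervals.

### New results

Define
$$
C(\tfrac12)=\frac{2}{\sqrt{\log2}},\qquad C(\sigma)=2^{1-\sigma}I(\sigma)^\sigma\quad(\tfrac12<\sigma<1),
$$
where, with $B$ the beta function,
$$
I(\sigma)=\int_0^\infty\frac{dy}{y^\sigma\sqrt{1+y^{2\sigma}}}=\frac1{2\sigma}B\Big(\frac{1-\sigma}{2\sigma},\frac{2\sigma-1}{2\sigma}\Big).
$$

**Theorem 1.** *Assume (H1) or (H2). Fix $\sigma\in[1/2,1)$ and $\eta\in(0,1]$. As $T\to\infty$, uniformly for $T^\eta\le H\le T$,*
$$
\max_{T\le t\le T+H}\log|L(\sigma+it)|\ge(\kappa_\sigma C(\sigma)+o(1))V_\sigma(H).
$$
*Moreover, there is $\sigma_0=\sigma_0(L)>1/2$ such that, for $1/2<\sigma<\sigma_0$, one may replace $C(\sigma)$ by $3/\sqrt{2\sigma-1}$.*

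For example, let $L$ be $\zeta$, a primitive Dirichlet L-function, or the normalized L-function of a holomorphic newform. Then, unconditionally,
$$
\max_{T\le t\le2T}|L(\tfrac12+it)|\ge\exp\left(\Big(\frac2{\sqrt{\log 2}}+o(1)\Big)\sqrt{\frac{\log T}{\log\log T}}\right).
$$

**Theorem 2.** *Assume (H1) or (H2). Fix $\sigma\in[1/2,1)$, and suppose that $N_0(\sigma,T)\ll T^{1-\eta}$ for some $\eta\in(0,1]$. Then for every fixed real $\varphi$,*
$$
\sup_{T\le t\le2T}\Re\big(e^{-i\varphi}\log L(\sigma+it)\big)\ge(\eta^{1-\sigma}\kappa_\sigma C(\sigma)+o(1))V_\sigma(T).
$$

As usual, $\log L$ is defined by horizontal continuation from the right.

### Comparison

For $0<x,y\le1$ we have $B(x,y)\ge\max(1/x,1/y)$. Hence $I(\sigma)\ge\max\big(\frac1{1-\sigma},\frac1{2\sigma-1}\big)\ge3$. For all $\sigma\in(1/2,1)$ it follows that
$$
\frac{C(\sigma)}{C_0(\sigma)}\ge\frac{2^{2-\sigma}(2\sigma-1)^{1/2-\sigma}}{(3-2\sigma)^{3/2-\sigma}}>\sqrt2 .
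$$
The ratio $C(\sigma)/C_0(\sigma)$ tends to infinity as $\sigma\to1$. For $1/2<\sigma<\sigma_0$, the last assertion of Theorem 1 gains a factor of at least $3$. Some approximate values are:

| $\sigma$ | $0.5$ | $0.6$ | $0.75$ | $0.9$ |
|---|---|---|---|---|
| $C_0(\sigma)$ | $1$ | $1.90$ | $0.96$ | $0.62$ |
| $C(\sigma)$ | $2.40$ | $4.24$ | $4.33$ | $9.21$ |

Theorem 2 improves (2) by a factor greater than $15$ when $\sigma>1/2$, and by a factor of order $\sqrt{\log\log T}$ when $\sigma=1/2$.

Thus Theorem 1 raises the previous lower bound for $|L|$ to a fixed power greater than one. It does not prove the conjecture in [2] that $\theta(\sigma)$ can be replaced by $\sigma$ in the strip.

### Method

We use Soundararajan's resonance method with rational frequencies. Several ingredients are borrowed:

* Using both numerators and denominators is suggested by the construction of Gál-type sums in [6].
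* Dividing the primes into blocks follows [4].
* The convolution step follows [5], with a kernel as in [3].

The new ingredient is Lemma 6. It shows that certain random rationals of very large height are well spaced, outside a set of negligible probability. To prove it we count near-coincidences $q/q'\approx1$. The part of $q/q'$ formed by its largest primes is determined by the remaining part, as in the Singleton bound of coding theory. The remaining part consists of smaller primes, so there are few possibilities for it. After deleting the near-coincidences, all off-diagonal terms are negligible, whatever their signs.

## 2. Resonators on separated sets

Fix $\varepsilon\in(0,1/2)$ and put
$$
h=(1-\varepsilon)\log H,\qquad \ell=\log h,\qquad Z=\exp(h^{2/3}),\qquad\Delta=e^{-h}/Z .
$$
We always take $T$, and hence $h$, sufficiently large in terms of all fixed parameters. The letter $k$ denotes a positive integer. For a positive rational $q=\prod p^{u_p}$, put
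$$
\|q\|=\frac1h\sum_p|u_p|\log p .
$$
Then $\|q/q'\|\le\|q\|+\|q'\|$.

**Lemma 3.** *If $\|v\|\le2$, $k\le Z$ and $kv\ne1$, then $|\log(kv)|\ge2\Delta$.*

*Proof.* Write $kv=n_1/n_2$ with positive integers satisfying $n_1n_2\le Ze^{2h}$. Then
$$
2\sinh\big(\tfrac12|\log (kv)|\big)=\frac{|n_1-n_2|}{\sqrt{n_1n_2}}\ge Z^{1/2}\Delta>2\sinh\Delta.\qquad\square
$$

Call a set $\mathcal M$ of positive rationals *separated* if, for all $q,q'\in\mathcal M$ and $k\le Z$,
$$
kq=q'\qquad\text{or}\qquad|\log(kq/q')|\ge\Delta .
$$

Let $\mathcal P$ be a finite set of primes, and let $U_p$ ($p\in\mathcal P$) be independent integer-valued random variables. Put
$$
Q=\prod_{p\in\mathcal P}p^{U_p},\qquad\psi(q)=\sqrt{\mathbb P(Q=q)},\qquad c(k)=\sum_{q\in\mathbb Q_{>0}}\psi(q)\psi(kq).
$$
By independence, $c$ is multiplicative. For $j\ge1$ we have $c(p^j)=0$ if $p\notin\mathcal P$, and
$$
c(p^j)=\sum_{u\in\mathbb Z}\sqrt{\mathbb P(U_p=u)\,\mathbb P(U_p=u+j)}\in[0,1]\qquad(p\in\mathcal P).
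$$
Define the *gain* of $Q$ to be
$$
S=\sum_{p}\frac{|a(p)|c(p)}{p^\sigma}.
$$

A family of such $Q$, one for each large $h$, is *admissible* if there are fixed $A,\delta>0$ such that:

* **(R1)** $\mathcal P\subset[h^{1/2},h^A]$ and $S\le h^{1/2}$.
* **(R2)** $c(p^j)p^{-j\sigma}\le p^{-j(1/2+\delta)}$ for all $p$ and all $j\ge1$.
* **(R3)** There is a separated set $\mathcal M\subset\{q:\|q\|\le A\}$ with $\mathbb P(Q\notin\mathcal M)\le Z^{-4}$.

Condition (R2) is automatic when $\sigma>1/2$.

**Proposition 4.** *Let $Q$ be admissible, and let $T^\eta\le H\le T$.*

*(a) We have $\max_{T\le t\le T+H}\log|L(\sigma+it)|\ge S+o(1)$.*

*(b) If $L(s)\neq0$ for $\Re s>\sigma$ and $T\le\Im s\le T+H$, then*
$$
\sup_{T\le t\le T+H}\Re\big(e^{-i\varphi}\log L(\sigma+it)\big)\ge S+o(1).
$$

*Proof.* In case (a), put $F=L$, $f=a$ and $\varphi=0$. In case (b), put $F=\log L$ and $f=b$. In both cases $f(k)\ll k^{1/2}$. Choose a homomorphism $\omega$ from $\mathbb Q_{>0}$ to the unit circle such that $a(p)\omega(p)=e^{i\varphi}|a(p)|$ for all $p$.

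*Step 1: the resonator.* Fix a smooth $\Phi\ge0$ supported in $[1/3,2/3]$ with integral $1$. Put
$$
R(t)=\sum_{q\in\mathcal M}\psi(q)\overline{\omega(q)}q^{-it},\qquad M(k)=\frac1H\int_{\mathbb R} k^{-it}|R(t)|^2\,\Phi\Big(\frac{t-T}H\Big)dt .
$$
Let $k\le Z$ and expand the square. There are at most $H^{4A}$ terms. In a term with $kq\ne q'$, separation gives $H|\log(kq/q')|\ge H\Delta\ge H^{\varepsilon/2}$. The Fourier transform of $\Phi$ decays faster than any power, so
$$
M(k)=\omega(k)\sum_{q\in\mathcal M,\ kq\in\mathcal M}\psi(q)\psi(kq)+O(H^{-1}).
$$
By Cauchy–Schwarz and (R3), this sum differs from $c(k)$ by at most $2Z^{-2}$. Dividing by $M(1)=1+O(Z^{-2})$, we obtain a probability measure $\nu$ on $[T+H/3,T+2H/3]$ such that
$$
\int k^{-it}\,d\nu(t)=\omega(k)c(k)+O(Z^{-2})\qquad(k\le Z).\tag{3}
$$

*Step 2: smoothing.* Fix a large integer $n\geq2$, put $Y=(\log Z)/(2n)$, and let
$$
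K(u)=\gamma_nY\Big(\frac{\sin Yu}{Yu}\Big)^{2n},\qquad w(k)=\int_{\mathbb R}K(u)k^{-iu}\,du,
$$
where $\gamma_n$ is chosen so that $\int K=1$. The Fourier transform of $K$ is supported in $[-\log Z,\log Z]$, and $\int|u|K(u)\,du\ll1/Y$. Hence
$$
|w(k)|\le1,\qquad w(k)=0\quad(k>Z),\qquad|1-w(k)|\ll h^{-2/3}\log k.\tag{4}
$$
We claim that, uniformly for $t$ in the support of $\nu$,
$$
\int_{-H/4}^{H/4}F(\sigma+it+iu)K(u)\,du=\sum_{k\le Z}\frac{f(k)w(k)}{k^{\sigma+it}}+o(1).\tag{5}
$$

First, there is a constant $B_0$ such that $\int_\sigma^2|F(x+iy)|\,dx\ll T^{B_0}$ for $T\le y\le T+H$. In case (a) this is (L3). In case (b) it follows from the standard formula
$$
\log L(s)=\sum_{|\Im\rho-\Im s|\le1}\log(s-\rho)+O(\log T)\qquad(\tfrac12\le\Re s\le2,\ \ T\le\Im s\le2T),
$$
where the sum is over $O(\log T)$ zeros $\rho$. (For $\zeta$ this is [14, Theorem 9.6(B)]; the same proof applies in the Selberg class.) In case (b), any zeros on $\Re s=\sigma$ give only logarithmic singularities, which do not affect Cauchy's theorem.

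Now move the path in (5) to $\Im u=\sigma-2$. For $|\Im u|\le3/2$ we have $K(u)\ll Z^2|u|^{-2n}$. The two connecting segments, and the completion of the new path to a full line, therefore contribute $O(T^{B_0}Z^2H^{1-2n})$. This is $o(1)$ if $n$ is large in terms of $B_0$ and $\eta$. On the new line the Dirichlet series of $F$ converges absolutely. Integrating termwise and moving each integral back to the real axis proves (5).

Integrate (5) against $\nu$. Using (3) and $\sum_{k\le Z}|f(k)|k^{-\sigma}\ll Z$, we get
$$
\int\!\!\int_{-H/4}^{H/4}F(\sigma+it+iu)K(u)\,du\,d\nu(t)=\sum_kg(k)w(k)+o(1),\tag{6}
$$
where $g(k)=f(k)\omega(k)c(k)k^{-\sigma}$. The left side integrates $F$ over the segment $\sigma+i[T,T+H]$ against a positive measure. The mass of this measure is at most $1$ and tends to $1$.

*Step 3: case (a).* Here $g$ is multiplicative, $g(p)\ge0$, and $\sum_pg(p)=S$. By (L1), (R1) and (R2), we have $|g(p^j)|\le p^{-j(1+\delta)/2}$. All primes of $\mathcal P$ are at least $h^{1/2}$, so
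$$
\sum_p\Big(g(p)^2+\sum_{j\ge2}|g(p^j)|\log p^j\Big)=o(1).
$$
By their Euler products, both $\sum g(k)$ and $\sum|g(k)|$ are $(1+o(1))e^S$. Also
$$
\sum_k|g(k)|\log k\le\Big(\sum_k|g(k)|\Big)\sum_{p}\sum_{j\ge1}|g(p^j)|\log p^j\ll e^S(\ell S+1).
$$
Since $S\le h^{1/2}$, (4) shows that the right side of (6) is $(1+o(1))e^S$. This proves (a).

*Step 4: case (b).* By (4) and (R1), the primes contribute $e^{i\varphi}S+o(1)$ to (6). Fix an integer $j_0\geq2$ with $j_0(1/2-\vartheta)\ge2$.

The number $b(p^j)$ is a fixed polynomial in $a(p),\dots,a(p^j)$. Thus $b(p^j)\ll p^\delta$ for $2\le j\le j_0$, and (R2) gives $g(p^j)\ll p^{-1-\delta}$ for these $j$. By (L2), $\sum_{j>j_0}|g(p^j)|\ll p^{-2}$. Summing over $p\ge h^{1/2}$ shows that the higher prime powers contribute $o(1)$. This proves (b). $\square$

The rest of the paper proves the following.

**Proposition 5.** *Assume (H1) or (H2). For every $C'<C(\sigma)$ there is an admissible family with*
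$$
S\ge\kappa_\sigma C'h^{1-\sigma}\ell^{-\theta(\sigma)}
$$
*for all large $h$. There is $\sigma_0(L)>1/2$ such that, for $1/2<\sigma<\sigma_0(L)$, this also holds with $C'=3/\sqrt{2\sigma-1}$.*

*Deduction of the theorems.* Theorem 1 follows from Propositions 4(a) and 5 on letting $\varepsilon\to0$ and $C'\to C(\sigma)$.

For Theorem 2, fix $0<\eta'<\eta$ and take $H=T^{\eta'}$. The interval $[T,2T]$ contains $\gg T^{1-\eta'}$ disjoint closed intervals of length $H$. One of them contains no ordinate of a zero with real part $>\sigma$. Apply Propositions 4(b) and 5 on that interval, with $\eta'/2$ in place of $\eta$. Then let $\varepsilon\to0$, $C'\to C(\sigma)$ and $\eta'\to\eta$. $\square$

To treat both hypotheses together, put $\tau_p=1$ under (H1) and $\tau_p=|a(p)|/m$ under (H2). Then $0\le\tau_p\le1$ and
$$
\sum_{p\le x}\tau_p^2\sim\frac{\mu_1x}{\log x},\qquad\sum_{p\le x}\tau_p|a(p)|\sim\frac{\mu_2x}{\log x},\qquad\mu_2\mu_1^{\sigma-1}=\kappa_\sigma.\tag{7}
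$$
Here $(\mu_1,\mu_2)$ is $(1,\kappa)$ or $(\kappa/m^2,\kappa/m)$ respectively. In both cases $0<\mu_1\le1$.

## 3. A long separated resonator

Fix integers $N\ge3$ and $J\ge1$, and put
$$
\beta=2^{-1/(N-2)},\qquad\text{so that}\qquad\beta^{2-N}=2 .
$$
Let $\xi$ satisfy $\Xi/\ell\le\xi\le1$, where $\Xi\ge1$ is a large constant depending only on $N$, $J$ and $\mu_1$. On the critical line we shall take $\xi=1$. In this section, the constants implied by $O$ and $\ll$ depend only on $N$, $J$ and $\mu_1$.

Put $\alpha_j=\xi\beta^j$ and $x_j=h^{1/(1-\alpha_j)}$. For $1\le j\le J$ let
$$
d_j=\alpha_j-\alpha_{j+1},\qquad\mathcal P_j=\{p:x_{j+1}<p\le x_j\},
$$
and let $\mathcal P=\bigcup_j\mathcal P_j\subset(h,h^{1/(1-\beta)}]$. The primes get smaller as $j$ increases. For a rational $q$, write $q_j$ for its part supported on $\mathcal P_j$.

We have $\int_{x_{j+1}}^{x_j}dx/(x\log^2x)=d_j/\ell$ and $d_j\gg1/\ell$. Partial summation from (7) therefore gives
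$$
\sum_{p\in\mathcal P_j}\frac{\tau_p^2}{p\log p}\sim\frac{\mu_1d_j}\ell,\qquad\sum_{p\in\mathcal P_j}\frac{\tau_p|a(p)|}{p\log p}\sim\frac{\mu_2d_j}\ell.\tag{8}
$$
For $p\in\mathcal P_j$ put
$$
r_p=\frac{\lambda_j\tau_p}{\sqrt p\,\log p},
$$
where $\lambda_j>0$ is determined by
$$
\frac2h\sum_{p\in\mathcal P_j}r_p^2\log p=\frac1{2N}.\tag{9}
$$
By (8), $\lambda_j^2\sim h\ell/(4N\mu_1d_j)$. Hence $r_p^2\ll h/(p\xi\ell)$. If $\Xi$ is large, then
$$
r_p^2\le\frac h{4p}\le\frac14p^{-\alpha_{j+1}}\qquad(p\in\mathcal P_j),\tag{10}
$$
where the last inequality uses $p>x_{j+1}$. From (8) we also get
$$
\sum_{p\in\mathcal P_j}\frac{2r_p|a(p)|}{\sqrt p}\sim\frac{\mu_2}{\sqrt{\mu_1}}\sqrt{\frac{hd_j}{N\ell}}.\tag{11}
$$

Let $U_p$ take each of the values $\pm1$ with probability $r_p^2$, and the value $0$ otherwise. By (9), $\mathbb E\|Q_j\|=1/(2N)$. So the product of the numerator and denominator of $Q$ is typically about $e^{hJ/(2N)}$, where $J/N$ may be as large as we please.

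**Lemma 6 (Separation).** *If $\Xi$ is large enough, this $Q$ satisfies (R3).*

*Proof.* Let $\mathcal T$ be the set of rationals $q$ supported on $\mathcal P$, with exponents in $\{0,\pm1\}$, such that
$$
\Big|\,\|q_j\|-\frac1{2N}\Big|\le\frac1\ell\qquad(1\le j\le J).
$$
Each $\|Q_j\|$ is a sum of independent nonnegative variables of size $O(\ell/h)$, with total mean $1/(2N)$. Its variance is therefore $O(\ell/h)$. Bernstein's inequality gives
$$
\mathbb P(Q\notin\mathcal T)\le2J\exp(-c_1h/\ell^3)\tag{12}
$$
for some fixed $c_1>0$.

Let $\mathcal V$ be the set of ratios $v=q/q'$, with $q,q'\in\mathcal T$, such that
$$
0<|\log(kv)|<\Delta\quad\text{for some }k\le Z.\tag{13}
$$
Put
$$
\mathcal B=\{q\in\mathcal T:\ q/v\in\mathcal T\text{ for some }v\in\mathcal V\},\qquad\mathcal M=\mathcal T\setminus\mathcal B.
$$
By construction $\mathcal M$ is separated, and its elements satisfy $\|q\|\le J$. It remains to bound $\mathbb P(Q\in\mathcal B)$.

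Every $v\in\mathcal V$ has exponents in $[-2,2]$ and satisfies
$$
\|v\|>2,\qquad\|v_j\|\le\frac1N+\frac2\ell.\tag{14}
$$
The first inequality follows from Lemma 3. The second shows that $v$ involves $O(h/\ell)$ primes. For any rational $y$ supported on $\mathcal P$, define
$$
W(y)=\sum_{j=1}^J\alpha_j\|y_j\| .
$$

*Step 1: the probability associated with one ratio.* We show that, for $v\in\mathcal V$,
$$
\mathbb P(Q\in\mathcal T,\ Q/v\in\mathcal T)\le\exp\Big(-\frac\beta2hW(v)+O(h/\ell)\Big).\tag{15}
$$
Suppose that $q$ and $q'=q/v$ lie in $\mathcal T$. Let $y$ and $y'$ be their parts supported on the primes occurring in $v$.

At all other primes $q$ and $q'$ agree, so $\big|\|y_j\|-\|y'_j\|\big|\le2/\ell$. Distinct $u,u'\in\{0,\pm1\}$ satisfy $|u-u'|=|u|+|u'|$, so $\|y_j\|+\|y'_j\|=\|v_j\|$. Consequently
$$
W(y)=\tfrac12W(v)+O(1/\ell).
$$
For a given $v$ there are $e^{O(h/\ell)}$ possibilities for $y$. By (10) and $\alpha_{j+1}=\beta\alpha_j$, each occurs with probability at most
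$$
\prod_{p\text{ occurring in }y}r_p^2\le e^{-\beta hW(y)} .
$$
This proves (15).

*Step 2: the small primes determine the large ones.* List the prime powers in $v\in\mathcal V$ in decreasing order of the prime. Let $v^+$ be the product of the longest initial segment with $\|v^+\|\le1$, and put $v^-=v/v^+$. By (14), $v^-\neq1$ and $\|v^+\|=1+O(\ell/h)$.

The map $v\mapsto v^-$ is at most $Z$-to-one on $\mathcal V$. Indeed, suppose that $v$ and $\tilde v$ satisfy (13) with the same $k$, and that $v^-=\tilde v^-$. Then
$$
|\log(v/\tilde v)|<2\Delta,\qquad\|v/\tilde v\|=\|v^+/\tilde v^+\|\le2,
$$
so $v=\tilde v$ by Lemma 3.

Since $\alpha_j\le\beta<1$, Chebyshev's bound gives
$$
\sum_{p\le x_j}p^{-\alpha_j}\ll\frac{x_j^{1-\alpha_j}}{\log x_j}\le\frac h\ell.
$$
Therefore
$$
\sum_{v\in\mathcal V}e^{-hW(v^-)}\le Z\prod_{j=1}^J\prod_{p\in\mathcal P_j}\big(1+2p^{-\alpha_j}+2p^{-2\alpha_j}\big)\le e^{O(h/\ell)}.\tag{16}
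$$

*Step 3: comparing the two parts.* Let $\mathcal P_i$ contain the largest prime occurring in $v^-$. Then $v^-$ is supported on the blocks $j\ge i$. By (14),
$$
W(v^-)\le\frac{\alpha_i}{N(1-\beta)}+O(1/\ell).
$$
The number $v^+$ is supported on the blocks $j\le i$. The quantities $\|v_j^+\|$ have sum $1+O(1/\ell)$, and each is at most $1/N+2/\ell$. Up to an error $O(1/\ell)$, the weighted sum $W(v^+)$ is therefore smallest when the $N$ available blocks of least weight are full. Hence
$$
W(v^+)\ge\frac{\alpha_i}N\sum_{n=0}^{N-1}\beta^{-n}-O(1/\ell)=\frac{\alpha_i(\beta^{1-N}-\beta)}{N(1-\beta)}-O(1/\ell).
$$
Using $W(v)=W(v^+)+W(v^-)$ and $\beta^{2-N}=2$, we obtain
$$
\begin{aligned}
W(v^-)-\frac\beta2W(v)&\le\frac{\alpha_i\,(2-\beta-\beta^{2-N}+\beta^2)}{2N(1-\beta)}+O(1/\ell)\\
&=-\frac{\beta\alpha_i}{2N}+O(1/\ell)\ \le\ -\frac{\xi\beta^{J+1}}{2N}+O(1/\ell).
\end{aligned}\tag{17}
$$

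*Step 4: conclusion.* Sum (15) over $v\in\mathcal V$, and apply (17) and then (16). This gives
$$
\mathbb P(Q\in\mathcal B)\le\exp\Big(-\frac{\beta^{J+1}}{2N}\,\xi h+O(h/\ell)\Big).
$$
Since $\xi\ge\Xi/\ell$, the right side is at most $e^{-h/\ell}$ when $\Xi$ is large. Together with (12), this yields $\mathbb P(Q\notin\mathcal M)\le Z^{-4}$. $\square$

## 4. Proof of Proposition 5

For the random rational of Section 3 we have
$$
c(p)=2r_p\sqrt{1-2r_p^2},\qquad c(p^2)=r_p^2,\qquad c(p^j)=0\quad(j\ge3).
$$
By (11), its gain is $O(\sqrt{h/\ell})$ for every $\sigma\ge1/2$. So (R1) holds, and Lemma 6 gives (R3).

### 4.1. The critical line

Let $\sigma=1/2$ and take $\xi=1$. By (10), $c(p^j)\le p^{-j\beta^{J+1}/2}$. Thus (R2) holds and the family is admissible. Also $r_p\to0$ uniformly, so (7) and (11) give
$$
S\sim\kappa_{1/2}\sqrt{\frac h\ell}\ \sum_{j=1}^J\sqrt{\frac{\beta^j(1-\beta)}N}.
$$
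As $J\to\infty$, the last sum tends to
$$
\frac{\sqrt\beta+\beta}{\sqrt{N(1-\beta)}}.
$$
As $N\to\infty$, we have $\beta\to1$ and $N(1-\beta)\to\log2$, so this expression tends to $2/\sqrt{\log2}$. Given $C'<C(1/2)$, it suffices to fix $N$ large and then $J$ large.

### 4.2. Lines close to the critical line

For $D>0$ put $y_j=D\beta^j$ and
$$
\Sigma=\sum_{j=1}^J\sqrt{\frac{y_j(1-\beta)}N}\,e^{-y_j}=\frac1{\sqrt{N(1-\beta)}}\sum_{j=1}^J(y_j-y_{j+1})\frac{e^{-y_j}}{\sqrt{y_j}}.
$$
Let $J\to\infty$, then $N\to\infty$, and then $D\to\infty$. The Riemann sum on the right tends to $\Gamma(1/2)$, so $\sqrt2\,\Sigma\to\sqrt{2\pi/\log2}=3.01\ldots$. Fix $D$, $N$ and $J$ with $\sqrt2\,\Sigma>3$.

Let $\sigma=\frac12+\varrho$ with $0<\varrho\le D/\Xi$ fixed, and take $\xi=D/(\varrho\ell)$. The resulting family is admissible. We have $x_j\sim he^{y_j/\varrho}$. For $p\in\mathcal P_j$, this and (10) give
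$$
p^{-\varrho}\ge(1+o(1))h^{-\varrho}e^{-y_j},\qquad2r_p^2\le e^{-y_{J+1}/\varrho}.
$$
Moreover $d_j=y_j(1-\beta)/(\varrho\ell)$, and $\mu_2\mu_1^{-1/2}\ge\kappa_\sigma$ because $\mu_1\le1$. Hence (11) yields
$$
S\ge(1+o(1))\sqrt{1-e^{-y_{J+1}/\varrho}}\ \frac{\sqrt2\,\Sigma}{\sqrt{2\sigma-1}}\ \kappa_\sigma\frac{h^{1-\sigma}}\ell .
$$
For all sufficiently small $\varrho$ we have $\sqrt2\,\Sigma\sqrt{1-e^{-y_{J+1}/\varrho}}>3$. This proves the last assertion of Proposition 5.

### 4.3. The whole strip

Let $1/2<\sigma<1$. Here we use the set $\mathcal M=\{q:\|q\|\le1\}$, which is separated by Lemma 3. Fix $D>1$ and put
$$
G(y)=(1+y^{2\sigma})^{-1/2},\qquad I=I(\sigma),\qquad I_D=\int_{1/D}^D\frac{G(y)}{y^\sigma}\,dy<I,\qquad X=\frac{2h}{\mu_1I}.
$$
Let $\mathcal P=\{p:X/D<p\le DX\}$. For $p\in\mathcal P$, define $z_p\in[0,1)$ and $U_p$ by
$$
\frac{2z_p}{1+z_p^2}=\tau_pG(p/X),\qquad\mathbb P(U_p=u)=\frac{1-z_p^2}{1+z_p^2}\,z_p^{2|u|}\quad(u\in\mathbb Z),
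$$
with the convention $0^0=1$. Summing geometric series gives $c(p)=\tau_pG(p/X)$ and
$$
\mathbb E|U_p|=\frac{2z_p^2}{1-z_p^4}=\frac{c(p)^2}{2\sqrt{1-c(p)^2}}\le\frac{\tau_p^2\,G(p/X)}{2(p/X)^\sigma}.
$$
The last step uses $\tau_p\le1$ and $\sqrt{1-G(y)^2}=y^\sigma G(y)$. By (7) and partial summation,
$$
\mathbb E\|Q\|\le(1+o(1))\frac{\mu_1XI_D}{2h}=\frac{I_D}I+o(1).
$$

The $z_p$ are bounded away from $1$. Thus $(h/\ell)\|Q\|$ is a sum of $O(h/\ell)$ independent variables with uniformly exponential tails. If $\|Q\|>1$, this sum exceeds its mean by $\gg h/\ell$. Chernoff's bound gives, for some fixed $c_2>0$,
$$
\mathbb P(Q\notin\mathcal M)\le e^{-c_2h/\ell}\le Z^{-4}.
$$
So (R3) holds. Finally, by (7) and partial summation,
$$
S=\sum_{p\in\mathcal P}\frac{\tau_p|a(p)|G(p/X)}{p^\sigma}\sim\frac{\mu_2X^{1-\sigma}I_D}\ell=\kappa_\sigma\,2^{1-\sigma}I^{\sigma-1}I_D\,\frac{h^{1-\sigma}}\ell .
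$$
In particular (R1) holds, and the family is admissible. As $D\to\infty$, the constant $2^{1-\sigma}I^{\sigma-1}I_D$ tends to $C(\sigma)$. This completes the proof of Proposition 5, and hence of Theorems 1 and 2. $\square$
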